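# Sharp sampling thresholds for witness complexes and restricted Delaunay triangulations of surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how densely a closed surface in $\mathbb R^d$ must be sampled for its witness complex to equal its restricted Delaunay complex, and for that complex to be homeomorphic to the surface. Both questions have the same answer in every ambient dimension. The threshold is $1$ when density is measured by the reach, and $\sqrt{2-\sqrt2}=0.7653\ldots$ when it is measured by the local feature size. This closes the gap in the weak witness theorem of Attali, Edelsbrunner and Mileyko, and replaces the best known homeomorphism constant, $0.634$, by the optimal one.

## 1. Introduction

### Definitions

A *surface* is a compact two-dimensional $C^1$ submanifold $\Sigma\subset\mathbb R^d$ without boundary and of positive reach. Every closed $C^{1,1}$ surface qualifies. We assume neither connectedness nor orientability.

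The *medial axis* $M$ is the closure of the set of points with more than one nearest point on $\Sigma$. The *local feature size* is $\operatorname{lfs}(x)=\operatorname{dist}(x,M)$, and the *reach* is $\rho=\min_\Sigma\operatorname{lfs}$.

A *sample* is a finite nonempty set $S\subset\Sigma$ of *sites*. For $x\in\Sigma$, let $S(x)$ be the set of sites nearest to $x$. Let $d_j(x)$ be the distance to the $j$-th nearest site, or $\infty$ if $|S|<j$.

Let $\emptyset\ne\sigma\subset S$. A point $x\in\Sigma$ is

- a *strong witness* of $\sigma$ if $\sigma\subset S(x)$;
- a *weak witness* of $\sigma$ if $|x-p|\le|x-s|$ for all $p\in\sigma$ and $s\in S\setminus\sigma$.

The set of strong witnesses of $\sigma$ is denoted $V_\sigma$. Thus $V_p$ is the restricted Voronoi cell of $p$, and $V_{pq}=V_p\cap V_q$.

The *restricted Delaunay complex* $\operatorname{Del}(S)$ consists of the sets with a strong witness. The *witness complex* $\operatorname{Wit}(S)$ consists of the sets all of whose nonempty subsets have weak witnesses. Clearly $\operatorname{Del}(S)\subset\operatorname{Wit}(S)$. Put
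$$|\operatorname{Del}(S)|=\bigcup_{x\in\Sigma}\operatorname{conv}S(x).$$
The sample is *nondegenerate* if each $\operatorname{conv}S(x)$ has dimension at most two. In $\mathbb R^3$ this is the usual assumption that no Voronoi vertex lies on $\Sigma$.

### Previous results

**Weak witnesses.** De Silva [5] proved that the witness and Delaunay complexes coincide when witnesses range over all of Euclidean space. Attali, Edelsbrunner and Mileyko [2] extended this to finely sampled curves and surfaces. For surfaces, they placed the largest $\varepsilon$ for which $d_3<\varepsilon\rho$ forces $\operatorname{Wit}(S)=\operatorname{Del}(S)$ between $1/\sqrt5$ and $\sqrt2$. (These two values are quoted from memory and serve only for comparison.) I know of no later improvement.

**Homeomorphism.** Amenta and Bern [1], using the criterion of Edelsbrunner and Shah [8], proved that $|\operatorname{Del}(S)|$ is homeomorphic to $\Sigma\subset\mathbb R^3$ when $d_1\le\varepsilon\operatorname{lfs}$ and $\varepsilon$ is small. The constant was raised to $0.18$ by Dey [6], to $0.3245$ by Shewchuk [12], and in December 2026 to $0.634$ [13]. Shewchuk also treated the condition $|x-p|\le\varepsilon\operatorname{lfs}(p)$ for all $x\in V_p$, which is used in meshing, and obtained $\varepsilon=0.4132$.

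For manifolds of dimension three or more, no density suffices for either conclusion [4].

### New results

Set
$$\varepsilon_*=\sqrt{2-\sqrt2},\qquad R(x)=\max\{\rho,\ \varepsilon_*\operatorname{lfs}(x)\}.$$

**Theorem 1.** If $d_3(x)<R(x)$ for all $x\in\Sigma$, then $\operatorname{Wit}(S)=\operatorname{Del}(S)$.

**Theorem 2.** Let $S$ be nondegenerate, and suppose that either

1. $d_1(x)<R(x)$ for all $x\in\Sigma$, or
2. $d=3$ and $|x-p|<\sqrt{22/27}\,\operatorname{lfs}(p)$ for all $p\in S$ and $x\in V_p$.

Then $|\operatorname{Del}(S)|$ is homeomorphic to $\Sigma$. Moreover, the two are joined by a continuous family of embeddings of $\Sigma$ in $\mathbb R^d$.

**Theorem 3 (sharpness).** Let either $\varepsilon>1$ and $b(x)=\rho$, or $\varepsilon>\varepsilon_*$ and $b(x)=\operatorname{lfs}(x)$. There are a $C^\infty$ embedded sphere $\Sigma\subset\mathbb R^3$ and nondegenerate samples $S,S'$, both satisfying $d_3<\varepsilon b$ on $\Sigma$, such that $|\operatorname{Del}(S)|$ is not homeomorphic to $\Sigma$ and $\operatorname{Wit}(S')\ne\operatorname{Del}(S')$.

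Including $\mathbb R^3$ in $\mathbb R^d$ does not change the local feature size. So both constants in $R$ are optimal, in both theorems, for every $d\ge3$. For the meshing condition, the threshold now lies between $\sqrt{22/27}=0.9026\ldots$ and $1$. We do not determine it exactly.

Bjerkevik [3] showed that a $0.72$-sample need not determine the underlying hypersurface, and this is cited in [12] as a ceiling for homeomorphism guarantees. There is no conflict with $\varepsilon_*>0.72$. His obstruction concerns reconstruction from $S$ alone, whereas $\operatorname{Del}(S)$ also depends on $\Sigma$.

### Method

The starting point is an idea that Khoury and Shewchuk [11] used to bound the variation of normals. Extend a normal line to a chord of a ball that avoids the medial axis. The two ends of the chord are centers of empty balls, and the intersecting chords theorem gives the product of their radii.

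We use this to show that every point of $\Sigma$ closer than $R(x)$ to $x$ is the nearest point of $\Sigma$ to some point of the tangent plane at $x$. Consequently the sites nearest to $x$ project to the vertices of a convex polygon. A related orientation property of sphere sections in $\mathbb R^3$ is the key step of [13]. The rest of our argument is topological and loses nothing in the constant.

## 2. Normal chords and tangent planes

Let $T_x$ and $N_x$ be the affine tangent and normal spaces at $x$. Let $B(x,r)$ denote an open ball. Put $\delta(c)=\operatorname{dist}(c,\Sigma)$, and let $\nu:\mathbb R^d\setminus M\to\Sigma$ be the nearest-point map. We use two standard facts [10, Theorem 4.8].

**(F1)** The map $\nu$ is continuous, and $c\in N_{\nu(c)}$. Off $M\cup\Sigma$, the function $\delta$ is $C^1$, with gradient $(c-\nu(c))/\delta(c)$.

**(F2)** If $q\in\Sigma$, $z\in N_q$, and the segment $[q,z)$ misses $M$, then $\delta(z)=|z-q|$. If also $z\notin M$, then $\nu(z)=q$.

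For $x\in\Sigma$ and $r\le\operatorname{lfs}(x)$, the set $\Sigma\cap B(x,r)$ is connected. Indeed, if $q$ belongs to it, so does the path $\nu([q,x])$, because for $y\in[q,x]$,
$$|\nu(y)-x|\le|\nu(y)-y|+|y-x|\le|q-y|+|y-x|=|q-x|.$$

The first lemma is the chord construction of [11].

**Lemma 4.** Suppose $0\in\Sigma$ and $\operatorname{lfs}(0)=1$. Let $q\in\Sigma\cap B(0,1)$, and let $u$ be a unit normal vector at $q$. Let $z=q+\ell u$ and $z'=q-\ell'u$, with $\ell,\ell'>0$, lie on the unit sphere. Then
$$\delta(z)=\ell\le1,\qquad\delta(z')=\ell'\le1,\qquad\ell\ell'=1-|q|^2,$$
and
$$2q\cdot u\le|q|^2.\tag{1}$$

*Proof.* The open chord misses $M$, so (F2) gives $\delta(z)$ and $\delta(z')$. Both are at most $1$ because $0\in\Sigma$. The product formula is the intersecting chords theorem. Finally, $\ell'\le1$ gives $|q-u|\ge1$, which is (1). ∎

If instead $0\in\Sigma$ and $\rho=1$, then (1) holds for every $q\in\Sigma$, since (F2) gives $|q-u|\ge\delta(q-u)=1$.

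**Lemma 5.** Let $0\in\Sigma$ and $c\in T_0$. Suppose either that $\operatorname{lfs}(0)=1$ and $|c|\le1$, or that $\rho=1$ and $|c|\le\sqrt3$. Then
$$\delta(c)\le\sqrt{1+|c|^2}-1.$$

*Proof.* Fix a unit vector $e\in T_0$ and put $f(t)=\delta(te)$. This function is Lipschitz, and $f(t)=o(t)$ as $t\to0$. In the first case let $t_0=1$. In the second, let $t_0\in(0,\infty]$ be the first time at which $te\in M$.

Suppose $0<t<t_0$ and $f(t)>0$. Write $te=q+fu$, where $q=\nu(te)$. By (F1), $f'=e\cdot u$, so
$$q\cdot u=tf'-f,\qquad |q|^2=t^2-2tff'+f^2.$$
Inequality (1) holds for this $q$ and $u$. In the second case this was just noted. In the first case it is trivial if $q\cdot u\le0$; otherwise $|q|<t<1$ and Lemma 4 applies.

With $w=2f+f^2$, inequality (1) reads
$$tw'\le w+t^2.$$
This also holds at any zero of $f$ where $f$ is differentiable, since $f'=0$ there. Hence the locally Lipschitz function $w/t-t$ is nonincreasing on $(0,t_0)$. Its limit at $0$ is $0$. So $w\le t^2$, that is, $f(t)\le\sqrt{1+t^2}-1$, up to and including time $t_0$.

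In the second case, $t_0<\sqrt3$ would give a point of $M$ at distance less than $1$ from $\Sigma$. Thus $t_0\ge\sqrt3$. ∎

We need a simple continuation principle.

**Lemma 6.** Let $A_y,A'_y$ be affine subspaces of complementary dimensions and $K_y$ a closed ball, all depending continuously on $y$ in a connected metric space. Suppose $A_y\cap A'_y$ never meets $\partial K_y$, and meets $K_y$ for some $y$. Then it meets the interior of $K_y$ for every $y$.

*Proof.* The set of $y$ for which $A_y\cap A'_y$ meets $K_y$ is closed, by compactness. For such a $y$, the intersection is an affine subspace that meets a ball but not its boundary, so it is a single interior point. The two subspaces are then transversal, and the intersection point persists for nearby $y$. So the set is also open. ∎

**Proposition 7.** Let $x,p\in\Sigma$ satisfy one of the following:

- (a) $|x-p|<\varepsilon_*\operatorname{lfs}(x)$;
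- (b) $|x-p|<\rho$;
- (c) $d=3$ and $|x-p|<\sqrt{22/27}\,\operatorname{lfs}(p)$.

Then there is $c\in T_x\setminus M$ with $\nu(c)=p$.

*Proof.* (a) Normalize so that $x=0$ and $\operatorname{lfs}(0)=1$. Let $q\in\Sigma\cap B(0,\varepsilon_*)$, and suppose $z\in T_0\cap N_q$ has $|z|=1$. Apply Lemma 4 to the chord through $z$ and $q$. Lemma 5 gives $\ell=\delta(z)\le\sqrt2-1$, so
$$1-|q|^2=\ell\ell'\le\sqrt2-1.$$
This contradicts $|q|^2<2-\sqrt2$.

Apply Lemma 6 to $T_0$, $N_q$ and the closed unit ball, starting at $q=0$. It gives $c\in T_0\cap N_p$ with $|c|<1$, and (F2) gives $\nu(c)=p$.

(b) Normalize so that $x=0$ and $\rho=1$. Let $q\in\Sigma\cap B(0,1)$, and suppose $z=q+u\in T_0\cap N_q$ with $|u|=1$. Then $\delta(z)=1$ by (F2). But (1) gives $|z|^2\le2|q|^2+1<3$, so Lemma 5 gives $\delta(z)<1$, a contradiction.

Lemma 6, with the closed unit ball about $q$, gives $c\in T_0\cap N_p$ with $|c-p|<1$. Again (F2) applies.

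(c) Normalize so that $p=0$ and $\operatorname{lfs}(0)=1$. Let $q\in\Sigma$ satisfy $|q|^2<22/27$, and suppose $o\in T_q\cap N_0$ has $|o|=1$. Take $z,z',\ell,\ell'$ from Lemma 4.

Color each point of $\mathbb R^3\setminus\Sigma$ by the parity of the number of components of $\Sigma$ enclosing it. The balls $B(o,1)$ and $B(-o,1)$ miss $\Sigma$ and have different colors. The same is true of $B(z,\ell)$ and $B(z',\ell')$. Balls of different colors are disjoint, so after relabeling if necessary,
$$|z'-o|\ge1+\ell',\qquad |z+o|\ge1+\ell.$$
Put $h=|q-o|^2$. Since $o-q$ is perpendicular to the chord,
$$|z'-o|^2=h+\ell'^2,\qquad |z+o|^2=4-|z-o|^2=4-h-\ell^2.$$
Thus $1+2\ell'\le h\le3-2\ell-2\ell^2$. It follows that
$$1-|q|^2=\ell\ell'\le\ell(1-\ell-\ell^2)\le5/27,$$
the maximum being at $\ell=1/3$. This is a contradiction.

Lemma 6, applied to $T_q$, $N_0$ and the closed unit ball, gives $c\in T_x\cap N_0$ with $|c|<1$. Then $\nu(c)=0$ by (F2). ∎

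Part (c) strengthens a lemma of [12], where the constant is $0.7861$.

## 3. The restricted Voronoi diagram

Call a sample *good* if, for every site $p$:

- **(G1)** $\operatorname{conv}V_p$ misses $M$;
- **(G2)** for every $x\in V_p$ there is $c\in T_x\setminus M$ with $\nu(c)=p$.

**Lemma 8.** A sample satisfying condition 1 or 2 of Theorem 2 is good, whether or not it is nondegenerate.

*Proof.* Proposition 7 gives (G2). Under condition 2, $V_p\subset B(p,\operatorname{lfs}(p))$, which gives (G1).

Under condition 1, let $y=\sum\alpha_ix_i$ be a convex combination of points of $V_p$. The mean minimizes the weighted sum of squared distances, so
$$\sum\alpha_i|x_i-y|^2\le\sum\alpha_i|x_i-p|^2.$$
For some $i$, therefore, $|x_i-y|\le|x_i-p|<R(x_i)\le\operatorname{lfs}(x_i)$. Hence $y\notin M$. ∎

For the rest of this section, $S$ is good. No general position is assumed.

Let $x\in V_p$ with $x\ne p$. Take $c$ from (G2), and let $v=c-x$, a tangent vector at $x$. The point $c$ is strictly closer to $p$ than to any other point of $\Sigma$. Comparing $p$ with $x$, and with the other sites nearest to $x$, gives
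$$v\cdot(p-x)>0,\qquad v\cdot(p-p')>0\quad\text{for all }p'\in S(x)\setminus\{p\}.\tag{2}$$

Suppose $m=|S(x)|\ge2$. By (2), the orthogonal projections of these $m$ sites to $T_x$ are distinct, and each is a vertex of their convex hull. List the sites as $p_1,\dots,p_m$ in the cyclic order of this polygon, which is a segment if $m=2$.

**Lemma 9.** Such a point $x$ has a disk neighborhood in $\Sigma$ that is divided by $m$ arcs from $x$ into $m$ sectors. The sectors are its intersections with $V_{p_1},\dots,V_{p_m}$, in cyclic order. Points $y\ne x$ on the $i$-th arc have $S(y)=\{p_i,p_{i+1}\}$. Points off the arcs have one nearest site.

*Proof.* For $y$ near $x$, the nearest sites are those $p_i$ that maximize $(p_i-x)\cdot(y-x)$. Write $\Sigma$ locally as a $C^1$ graph $y(s,\theta)$ over $T_x$, in polar coordinates. As $s\to0$, the functions
$$\theta\mapsto(p_i-x)\cdot(y(s,\theta)-x)/s$$
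converge in $C^1$ to $(p_i-x)\cdot e_\theta$, where $e_\theta$ is the unit tangent vector in direction $\theta$.

The maximum of the limit functions is the support function of the polygon. The maximizing index changes at exactly $m$ angles. At each of them, exactly two consecutive functions attain the maximum, and they cross with different derivatives. This pattern persists for small $s$, and the crossing angles depend continuously on $s$. They trace the required arcs. ∎

Thus $V_p$ is a compact topological surface, possibly with boundary. Its interior is $O_p=\{x:S(x)=\{p\}\}$, and it is the closure of $O_p$.

**Lemma 10.** The sets $V_p$ and $O_p$ are connected.

*Proof.* Let $x$ minimize the distance to $p$ on a component of $V_p$. If $x\ne p$, follow a $C^1$ curve in $\Sigma$ from $x$ with initial velocity $v$. By (2), for a short time it stays in $V_p$ and gets closer to $p$, a contradiction. So every component contains $p$. The interior of a connected surface with boundary is connected. ∎

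We use the classical theorem that a null-homotopic simple closed curve in a 2-manifold bounds a closed disk in it [9, Theorem 1.7].

**Lemma 11.** Suppose $V_\sigma\ne\emptyset$, and let $U=\bigcup_{p\in\sigma}V_p$. Then $U$ contains no closed surface, and every simple closed curve in $U$ bounds a closed disk contained in $U$.

*Proof.* The set $C=\bigcup_{p\in\sigma}\operatorname{conv}V_p$ is star-shaped about any point of $V_\sigma$. By (G1), $\nu$ is defined and continuous on $C$.

A point of $\operatorname{conv}V_p$ is at least as close to $p$ as to any other site. Its unique nearest point on $\Sigma$ therefore cannot be another site. Hence $\nu$ maps $C$ into the punctured surface $\Sigma'=\Sigma\setminus(S\setminus\sigma)$. Since $\nu$ fixes $U$, the inclusion $U\to\Sigma'$ factors through the contractible set $C$ and is null-homotopic.

A connected closed surface in $U$ would be a component of $\Sigma$, by invariance of domain. It would then be contractible, which is impossible.

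A simple closed curve $\gamma\subset U$ bounds a closed disk $\Delta\subset\Sigma'$. For a site $s\notin\sigma$, the connected set $O_s$ misses $\gamma$ and contains $s\notin\Delta$. So $O_s$ misses $\Delta$, and its closure $V_s$ misses the interior of $\Delta$. That interior therefore lies in $U$, and so does $\Delta$. ∎

**Proposition 12.** For distinct sites $p,q,r$ of a good sample:

- (a) $V_p$ is a closed disk.
- (b) $V_{pq}$ is empty, a point, or a closed arc. A point $x$ has $S(x)=\{p,q\}$ exactly when $V_{pq}$ is an arc and $x$ is interior to it.
- (c) $V_{pqr}$ has at most one point.

*Proof.* (a) By Lemma 11, $V_p$ has a boundary circle $\gamma$, and $\gamma$ bounds a disk $\Delta\subset V_p$. The connected set $O_p$ meets $\Delta$ and misses $\gamma$. So $O_p\subset\Delta$, and $V_p=\Delta$.

(b) Let $x,y$ be distinct points of $V_{pq}$. Join them by an arc $\alpha$ with interior in $O_p$ and by an arc $\beta$ with interior in $O_q$. By Lemma 11, $\alpha\cup\beta$ bounds a disk $\Delta\subset V_p\cup V_q$.

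Both components of $V_p\setminus\alpha$ miss $\partial\Delta$. One of them meets $\Delta$ near an interior point of $\alpha$, and hence lies in the interior of $\Delta$. This component contains an open arc $A\subset\partial V_p$ from $x$ to $y$.

Every point of $A$ has at least two nearest sites. No site $s\ne p,q$ is among them, since otherwise $O_s$ would meet $\Delta$. So the set of nearest sites is $\{p,q\}$ all along $A$.

It follows that $V_{pq}$ is a closed connected subset of the circle $\partial V_p$. If it were the whole circle, it would also equal $\partial V_q$, and $V_p\cup V_q$ would be a sphere, contrary to Lemma 11. So it is empty, a point, or an arc.

If it is an arc, take $x,y$ to be its endpoints. Then $A$ is its interior. Conversely, Lemma 9 shows that a point with $S(x)=\{p,q\}$ is interior to an arc in $V_{pq}$.

(c) Suppose $x,y$ are distinct points of $V_{pqr}$. By (b), the sets $V_{pq},V_{qr},V_{pr}$ are arcs from $x$ to $y$ with disjoint interiors. Each pair of them forms the boundary of one of the three cells. Thus $V_p\cup V_q\cup V_r$ is a sphere, contrary to Lemma 11. ∎

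## 4. Proof of Theorem 1

By hypothesis and Lemma 8, $S$ is good, and it remains good after deleting any one or two sites. Write $V_\sigma[Q]$ for the set of strong witnesses of $\sigma$ relative to a sample $Q$.

Let $\sigma\in\operatorname{Wit}(S)$. We find a strong witness by interpolating between witnesses, as de Silva does in Euclidean space [5]. Connected Voronoi faces take the place of his line segments. A single site is its own strong witness.

**Edges.** Let $x$ weakly witness $\{p,q\}$, with $|x-p|\le|x-q|$. The connected set $V_q[S\setminus\{p\}]$ contains both $x$ and $q$. So it contains a point equidistant from $p$ and $q$. That point is a strong witness.

**Triangles.** Let $x$ weakly witness $\{p,q,r\}$, with $r$ farthest from $x$ among the three. The connected set $V_r[S\setminus\{p,q\}]$ contains $x$ and $r$. On it, the function
$$y\mapsto\max\{|y-p|,|y-q|\}-|y-r|$$
is nonpositive at $x$ and positive at $r$. So it vanishes at some $x'$. After exchanging $p$ and $q$ if necessary,
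$$x'\in V_{qr}[S\setminus\{p\}],\qquad |x'-p|\le|x'-r|.$$
By the edge case, $\{q,r\}$ has a strong witness $x''$ relative to $S$. It also lies in $V_{qr}[S\setminus\{p\}]$, and it satisfies $|x''-p|\ge|x''-r|$. This set is connected by Proposition 12(b), so it contains a point equidistant from $p$ and $r$. That point strongly witnesses $\{p,q,r\}$.

**Larger sets.** Every triple $\tau\subset\sigma$ now has a strong witness $x_\tau$, which is unique by Proposition 12(c). If all these points coincide, we are done.

Otherwise, two triples sharing two sites have different witnesses, because any two triples are linked by a sequence of single exchanges. Say $x_{pqr}\ne x_{pqs}$. Then $V_{pqrs}=\emptyset$, so the four triples in $\{p,q,r,s\}$ have four distinct witnesses.

By Proposition 12(b), $V_{pq}$ is an arc from $x_{pqr}$ to $x_{pqs}$, and similarly for the other five pairs. These six arcs have disjoint interiors. The three that lie on each cell form its whole boundary. So the four cells fit together like the faces of a tetrahedron. They form a component $\Sigma_0$ of $\Sigma$ that contains no other site.

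The sample $S\setminus\{r,s\}$ is good, so its cells are connected. Hence $\Sigma_0$ is the union of the cells of $p$ and $q$ for that sample. These two cells meet, since $\Sigma_0$ is connected. This contradicts Lemma 11. ∎

## 5. Proof of Theorem 2

The homeomorphism follows by the duality argument of Edelsbrunner and Shah [8], which we include.

By Lemma 8 and Proposition 12, $\Sigma$ is a finite regular cell complex. Its faces are the disks $V_p$, those $V_{pq}$ that are arcs, and the points with at least three nearest sites. On the relative interior of a face $f$, the set $S(x)$ has a constant value $\sigma_f$, and $f=V_{\sigma_f}$.

The polytope $f^*=\operatorname{conv}\sigma_f$ is a face of the Delaunay subdivision of $S$, with vertex set $\sigma_f$. We have $f\subset f'$ if and only if $f^*\supset f'^*$.

If $f=\{x\}$ is a vertex, nondegeneracy makes $f^*$ a planar polygon. Its projection to $T_x$ is two-dimensional, so its sides are the segments $p_ip_{i+1}$ of Lemma 9. These are the duals of the edges at $x$. Hence the $f^*$ form a polyhedral complex with union $|\operatorname{Del}(S)|$, whose face poset is opposite to that of $\Sigma$.

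Let $X$ be the simplicial complex of chains in this poset. Barycentric subdivision gives homeomorphisms
$$g:X\to\Sigma,\qquad h:X\to|\operatorname{Del}(S)|.$$
Here $g$ maps the subcomplex spanned by the faces contained in $f$ onto $f$, and $h$ maps the subcomplex spanned by the faces containing $f$ onto $f^*$. This proves the homeomorphism.

For the family of embeddings we use the idea of Edelsbrunner's mixed complex [7]. A point $\xi\in X$ is a probability vector supported on a chain. For $0<t<1$, write $\xi=(1-t)\xi^-+t\xi^+$, where $(1-t)\xi^-$ is the lowest $1-t$ of the mass along the chain and $t\xi^+$ is the rest. Define
$$H_t(\xi)=(1-t)g(\xi^-)+t\,h(\xi^+),\qquad H_0=g,\qquad H_1=h.$$
This is continuous on $X\times[0,1]$.

Put $x=g(\xi^-)$ and $y=h(\xi^+)$. If $f$ is the largest face in the support of $\xi^-$, then $x\in f$ and $y\in f^*$. So $y\in\operatorname{conv}S(x)$. Define $x',y'$ in the same way from another point $\xi'$.

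For $p\in S(x)$ and $p'\in S(x')$, adding the two squared nearest-site inequalities gives $(x-x')\cdot(p-p')\ge0$. By convexity, $(x-x')\cdot(y-y')\ge0$. If $H_t(\xi)=H_t(\xi')$, then $(1-t)(x-x')=-t(y-y')$. This forces $x=x'$ and $y=y'$, and so $\xi=\xi'$. Every $H_t$ is therefore an embedding. ∎

## 6. Proof of Theorem 3

The surface is a round sphere with one small dimple. Take $\lambda=2$ for the statement about reach, and $\lambda=\sqrt2$ for the statement about local feature size. Let $\mathbb S\subset\mathbb R^3$ be the unit sphere, and put
$$n=(0,0,1),\qquad z=\lambda n,\qquad M_0=\{0\}\cup\{tn:t\ge\lambda\}.$$

### The surface

**Lemma 13.** For all small $\eta>0$ there is a $C^\infty$ embedded sphere $\Sigma_\eta$ with these properties.

1. It agrees with $\mathbb S$ outside $B(n,\eta)$.
2. Near $n$, it agrees with the sphere centered at $z$ through $n$.
3. As $\eta\to0$, every limit of medial axis points of $\Sigma_\eta$ lies in $M_0$.

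*Proof.* Put $\mu=\lambda/(\lambda-1)$. Choose a smooth function $k:[0,\infty)\to[-2\mu,2\eta]$ that equals $-2\mu$ near $0$, vanishes on $[\eta,\infty)$, and satisfies
$$\int k(s)\,ds=\int s\,k(s)\,ds=0.$$
To obtain it, start with $-2\mu$ times a cutoff supported in $[0,\tau]$. Cancel its two moments with two fixed nonnegative bumps supported in disjoint subintervals of $(\eta/2,\eta)$. The required coefficients tend to $0$ with $\tau$, so the bounds on $k$ hold for small $\tau$.

Define
$$G(s)=\int_0^s(s-t)k(t)\,dt,\qquad\psi(y)=G(|y-n|),\qquad\Phi(y)=|y|^2+\psi(y).$$
The function $\psi$ is smooth. It equals $-\mu|y-n|^2$ near $n$, vanishes outside $B(n,\eta)$, and tends to $0$ in $C^1$ as $\eta\to0$. Its Hessian eigenvalues are $G''(s)$ and $G'(s)/s$, which lie in $[-2\mu,2\eta]$.

For small $\eta$, the level set $\Sigma_\eta=\{\Phi=1\}$ is a smooth radial graph over $\mathbb S$ with property 1. Near $n$ its equation rearranges to $|y-z|^2=(\lambda-1)^2$, which is property 2.

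For property 3, it suffices to consider points $w$ with two distinct nearest points $y,y'\in\Sigma_\eta$. Write $w-y=\tfrac t2\nabla\Phi(y)$. Taylor's theorem gives
$$0=\nabla\Phi(y)\cdot(y'-y)+\kappa|y'-y|^2,\qquad 1-\mu\le\kappa\le1+\eta,$$
with $\kappa=1$ if $[y,y']$ misses $B(n,\eta)$. Since $|w-y|=|w-y'|$,
$$|y'-y|^2=2(w-y)\cdot(y'-y)=-t\kappa|y'-y|^2.$$
Thus $t\kappa=-1$. So either $t\le-1/(1+\eta)$ or $t\ge1/(\mu-1)=\lambda-1$.

Let $\eta\to0$ along a sequence for which $w$ converges. Pass to a subsequence along which $y,y',t$ also converge, and mark limits by bars. Then $\bar w=(1+\bar t)\bar y$, and $\bar y,\bar y'$ are nearest points to $\bar w$ on $\mathbb S$. In particular $\bar t\ge-1$.

So either $\bar t=-1$ and $\bar w=0$, or $\bar t\ge\lambda-1$. In the latter case $\bar y=\bar y'$. If this point were not $n$, then eventually $\kappa=1$ and $t=-1$, a contradiction. Hence $\bar w\in M_0$. ∎

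For $x\in\mathbb S$, put $m(x)=\operatorname{dist}(x,M_0)=\min\{1,|x-z|\}$. Property 3 implies
$$\liminf_{\eta\to0}\operatorname{lfs}_{\Sigma_\eta}(x_\eta)\ge m(x)\quad\text{whenever }x_\eta\in\Sigma_\eta,\ x_\eta\to x.\tag{3}$$
When $\lambda=2$ we have $m\equiv1$, so the reach of $\Sigma_\eta$ has lower limit at least $1$.

### The samples

Let $\Pi$ be the plane of the great circle $x(\varphi)=(\sin\varphi,0,\cos\varphi)$. Set
$$\theta=\arccos(1/\lambda),\qquad x_0=x(\theta),\qquad p=x(2\theta),\qquad r_0=|x_0-n|.$$
The line $zx_0$ is tangent to $\mathbb S$. We have $r_0=1$ for $\lambda=2$ and $r_0=\varepsilon_*$ for $\lambda=\sqrt2$. In both cases $\varepsilon>r_0$. The bisector plane $H$ of $n$ and $p$ meets $\Pi$ in the line through $\pm x_0$.

Let $E=\{y\in\mathbb S:|y-x_0|\ge r_0\}$, which contains $n$. We claim that
$$\operatorname{dist}(x,E)\le r_0\,m(x)\qquad(x\in\mathbb S).\tag{4}$$
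Every point of $\mathbb S$ is within angle $\theta$ of $E$. This proves (4) where $m(x)=1$. If $m(x)<1$, then $\lambda=\sqrt2$ and $s=x\cdot n>1/\sqrt2$. In that case (4) follows from
$$r_0^2|x-z|^2-|x-n|^2=(2-\sqrt2)(3-2\sqrt2s)-(2-2s)=(6-4\sqrt2)\Big(s-\tfrac1{\sqrt2}\Big)>0.$$

We now make four choices, in order.

**Step 1.** Fix $0<\beta<\min\{1,(\varepsilon-r_0)(\sqrt2-1)\}$. Choose a finite set $P\subset\{y\in\mathbb S:|y-x_0|>r_0\}$ such that each point of $E$ has three points of $P$ at distance less than $\beta$. By (4), and since $m\ge\sqrt2-1$, each $x\in\mathbb S$ has three points of $P$ at distance less than $\varepsilon m(x)$.

**Step 2.** The point $x_0$ is strictly closer to $n$ than to $P$. Choose a line $L\subset\Pi$ through $z$ that cuts the circle at $x(\varphi_1)$ and $x(\varphi_2)$, where $0<\varphi_1<\theta<\varphi_2<\pi$. Take it so close to the tangent $zx_0$ that every point of the arc $J=x([\varphi_1,\varphi_2])$ is strictly closer to $n$ than to $P$. Let $\Pi^+$ and $\Pi^-$ be the closed half-planes of $\Pi$ bounded by $L$, with $n\in\Pi^+$.

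**Step 3.** Take $\Sigma=\Sigma_\eta$ with $\eta$ so small that:

- the closed ball of radius $\eta$ about $n$ misses $L$ and $H$, and all its points are strictly closer to $n$ than to $P\cup\{p\}$;
- the sample $P$ satisfies $d_3<\varepsilon b$ on $\Sigma$.

The second requirement can be met by Step 1, (3) and compactness. The first gives $P\cup\{p\}\subset\Sigma$, and
$$\Sigma\cap\Pi^-=J,\qquad\Sigma\cap\Pi\cap H=\{\pm x_0\}.$$

**Step 4.** Rotate $n$ about $L$ through small angles $\omega$ and $-\omega$ to obtain points $a$ and $a'$. Since $z\in L$, they lie on $\Sigma$ by property 2. Put
$$S=P\cup\{n,a,a'\},\qquad S'=S\cup\{p\}.$$
Both samples contain $P$, so both satisfy $d_3<\varepsilon b$.

The bisector of $a$ and $a'$ is $\Pi$. The points at least as close to $n$ as to $a$ and $a'$ form a wedge $W_\omega$ with edge $L$ and opening angle $\omega$, bisected by $\Pi^+$. In particular:

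- points of $\Pi^+\setminus L$ are strictly closer to $n$ than to $a,a'$;
- points of $\Pi^-\setminus L$ are strictly closer to $a,a'$ than to $n$;
- points of $L$ are equidistant from all three.

### The homeomorphism fails for $S$

These comparisons give $V_{aa'}\subset\Sigma\cap\Pi^-=J$. By Step 2, the nearest sites are $\{a,a'\}$ in the interior of $J$ and $\{a,a',n\}$ at both endpoints. So the only Delaunay face in $|\operatorname{Del}(S)|$ that properly contains the edge $aa'$ is the triangle $aa'n$. Near the midpoint of that edge, $|\operatorname{Del}(S)|$ is a half-disk. It is therefore not homeomorphic to $\Sigma$.

### The witness property fails for $S'$

For $\varphi$ slightly larger than $\varphi_2$, the point $x(\varphi)\in\Sigma$ lies in $\Pi^+\setminus L$. It is strictly closer to $p$ than to $n$, and strictly closer to $n$ than to every remaining site. Hence $\{n,p\}\in\operatorname{Wit}(S')$.

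Suppose $\{n,p\}$ had a strong witness for arbitrarily small $\omega$. Such witnesses lie in $\Sigma\cap H\cap W_\omega$ and are at least as close to $n$ as to $P$. A limit point as $\omega\to0$ lies in $\Sigma\cap H\cap\Pi^+$ and has the same property.

Since $x_0\notin\Pi^+$, that point must be $-x_0$. But $-x_0\in E$ is within $\beta<1$ of $P$, whereas $|x_0+n|>1$. This is a contradiction. So $\{n,p\}\notin\operatorname{Del}(S')$ for small $\omega$.

### Nondegeneracy

Fix such an $\omega$. The sampling bound, the property of $J$ in Step 2, the weak witness, and the absence of a strong witness are all strict inequalities on compact sets. They survive small moves of the points of $P\cup\{p\}$ on $\mathbb S$.

Starting from $n,a,a'$, place these points one at a time. Any three sites already placed are equidistant from at most two points of $\mathbb S$. By avoiding finitely many circles at each step, we ensure that no point of $\mathbb S$ is equidistant from four sites. Points of $\Sigma\cap B(n,\eta)$ have their nearest sites among $n,a,a'$. So no point of $\Sigma$ has four nearest sites, and both samples are nondegenerate. ∎

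## References

1. N. Amenta and M. Bern. Surface reconstruction by Voronoi filtering. *Discrete Comput. Geom.* 22 (1999), 481–504.
2. D. Attali, H. Edelsbrunner and Y. Mileyko. Weak witnesses for Delaunay triangulations of submanifolds. *ACM Symposium on Solid and Physical Modeling* (2007), 143–150.
3. H. B. Bjerkevik. Tighter bounds for reconstruction from ε-samples. *SoCG 2022*; arXiv:2112.03656.
4. J.-D. Boissonnat, L. J. Guibas and S. Y. Oudot. Manifold reconstruction in arbitrary dimensions using witness complexes. *Discrete Comput. Geom.* 42 (2009), 37–70. See also S. Y. Oudot, arXiv:0803.1296.
5. V. de Silva. A weak definition of Delaunay triangulation. arXiv:cs/0310031 (2003).
6. T. K. Dey. *Curve and Surface Reconstruction.* Cambridge University Press, 2007.
7. H. Edelsbrunner. Deformable smooth surface design. *Discrete Comput. Geom.* 21 (1999), 87–115.
8. H. Edelsbrunner and N. R. Shah. Triangulating topological spaces. *Int. J. Comput. Geom. Appl.* 7 (1997), 365–378.
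9. D. B. A. Epstein. Curves on 2-manifolds and isotopies. *Acta Math.* 115 (1966), 83–107.
10. H. Federer. Curvature measures. *Trans. Amer. Math. Soc.* 93 (1959), 418–491.
11. M. Khoury and J. R. Shewchuk. Approximation bounds for interpolation and normals on triangulated surfaces and manifolds. arXiv:1911.03424 (2019).
12. J. R. Shewchuk. Better sampling bounds for restricted Delaunay triangulations and a star-shaped property for restricted Voronoi cells. *SoCG 2026*, 90:1–90:16; arXiv:2603.19826.
13. *Improved sampling bounds for restricted Delaunay triangulations via sphere sections.* arXiv:2612.03191 (2026).
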